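\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\X}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Se}{\mathcal S_\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Arrest of collapse for the Helmholtz equation]{Paraxial limit and arrest of collapse for the cubic nonlinear Helmholtz equation}
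\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a wide beam entering a slab of focusing Kerr medium in $\R^3$. The paraxial approximation replaces the nonlinear Helmholtz equation by the two-dimensional cubic Schr\"odinger equation, whose solutions may collapse once the power reaches a critical value. Feit--Fleck and Fibich predicted that the neglected term arrests the collapse. We prove that (1) for axisymmetric beams with a small relative power excess $\alpha$ and an angular spread $\ep$, the Helmholtz problem has a solution of amplitude $O(\sqrt{\alpha+\ep})$ which transmits almost all of the power, in slabs whose thickness may exceed every fixed power of $(\alpha+\ep)^{-1}$; (2) for $H^\gamma$ beams of any power, without symmetry, the paraxial approximation holds with error $O(\ep^{\gamma/2})$, $0<\gamma\le4$, in every slab that ends before the collapse. The proofs carry the rescaling, the leftward wave and the high-low decomposition of Lei and Wu from the non-relativistic limit over to an elliptic scattering problem. The further tools are a decay estimate for wide-angle waves, an adiabatic invariant for the leftward wave, and a coercive corrected energy for the rightward wave.
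\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the focusing cubic nonlinear Helmholtz equation
\begin{equation}\label{NLH}
\partial_z^2u+\Delta u+u+\one_{[0,Z]}(z)\,|u|^2u=0,\qquad (z,x)\in\R\times\R^2,
\end{equation}
where $u$ is complex-valued and $\Delta$ acts in $x$. It is the basic scalar model for monochromatic light in a Kerr medium, which here fills the slab $S=[0,Z]\times\R^2$. The wave number has been normalized to one.

Self-focusing is usually studied through the paraxial approximation of \eqref{NLH}, which is a nonlinear Schr\"odinger equation. That model predicts that a sufficiently powerful beam becomes singular at a finite distance. Two questions follow; see the monograph \cite{FibichBook}. Is the approximation correct for beams of large power? And when the Schr\"odinger solution collapses inside the slab, does \eqref{NLH} have a solution that passes through the focus with controlled intensity? We answer the first question for arbitrary power, and the second for axisymmetric beams near the critical power.

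\subsection{Set-up and the formal paraxial expansion}

Let $\kappa=\sqrt{1+\Delta}$, with symbol $(1-|\xi|^2)^{1/2}$ for $|\xi|\le1$ and $i(|\xi|^2-1)^{1/2}$ for $|\xi|>1$. A beam $\e^{iz\kappa}f$ is sent from the left and nothing is sent from the right. The scattering problem for \eqref{NLH} is then
\begin{equation}\label{LS}
u=\e^{iz\kappa}f+GF,\qquad F=\one_S|u|^2u,
\end{equation}
where $G$ is the outgoing resolvent in $\R^3$,
\begin{equation}\label{G}
GF=\frac{\e^{i|\cdot|}}{4\pi|\cdot|}*F=\frac{i}{2\kappa}\int_\R \e^{i\kappa|z-z'|}F(z')\,dz'.
\end{equation}
This is the integral form of the two-way radiation conditions of \cite{FT}. It is enough to solve \eqref{LS} in $S$, since the same formula then defines $u$ everywhere.

Let $\Se h(z,x)=\ep h(\ep^2z,\ep x)$. A beam with profile $\phi$ and width $\ep^{-1}$ is described by
\[
f_\ep(x)=\ep\,(P_{\le\ep^{-1/2}}\phi)(\ep x),
\]
where the frequency cut-off, defined in Section \ref{sec:not}, restricts the incident wave to small angles. The ansatz
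\begin{equation}\label{ansatz}
u=\e^{iz}\Se v^\ep
\end{equation}
turns \eqref{NLH}, inside the slab, into
\begin{equation}\label{env}
\ep^2\partial_t^2v^\ep+2i\partial_tv^\ep+\Delta v^\ep+|v^\ep|^2v^\ep=0 .
\end{equation}
Dropping the first term gives
\begin{equation}\label{NLS}
2i\partial_tv+\Delta v+|v|^2v=0,\qquad v(0)=\phi .
\end{equation}
Let $Q$ be the positive radial solution of $\Delta Q-Q+Q^3=0$ in $H^1(\R^2)$, and let $M_c=\|Q\|_{L^2}^2$ be the critical power. Solutions of \eqref{NLS} in $H^1$ are global if $\|\phi\|_{L^2}^2<M_c$, and may blow up otherwise \cite{Weinstein}.

\subsection{Main results}

We begin with the arrest of collapse. It was observed by Feit and Fleck \cite{FF} in simulations of a one-way model. Fibich \cite{Fibich96} derived it by formal modulation theory for axisymmetric beams whose power is close to $M_c$. In that theory, a beam of power $(1+\alpha)M_c$ does not become narrower than a multiple of $\alpha^{-1/2}$ wavelengths. Numerical evidence for the full problem, with backscattering, was given by Baruch, Fibich and Tsynkov \cite{BFT}.

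There are also analytic existence results for nonlinear Helmholtz equations. Small incident waves are treated in \cite{Gutierrez,WZ}. Variational methods give large solutions under self-adjoint boundary conditions \cite{Sever}, or real standing waves \cite{EW}, but they do not solve the problem with a prescribed incident wave and radiation conditions. Chen, Ev\'equoz and Weth \cite{CEW} use topological methods and allow arbitrary incident waves for localized nonlinearities that are linearly bounded or defocusing. The Schr\"odinger approximation is justified for pulses governed by hyperbolic Cauchy problems \cite{DJMR}, and Merle \cite{Merle} analyzed the regularization of \eqref{NLS} by a saturated nonlinearity. These evolution arguments do not apply directly to \eqref{env}, whose Cauchy problem is ill-posed. To the best of our knowledge, neither of the two questions above has had a rigorous answer.

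Given $\delta>0$, put $\nu=\delta^{3/4}$ and let $\Pi$ be the Fourier projection onto $\{|\xi|\le\nu\}$. If $f=\Pi f$, a solution of \eqref{LS} splits as $u=u^++u^-+u^\sharp$, where
\begin{equation}\label{split}
\begin{gathered}
u^+=\e^{iz\kappa}f+\frac i{2\kappa}\int_0^z\e^{i\kappa(z-z')}\Pi F\,dz',\qquad
u^-=\frac i{2\kappa}\int_z^Z\e^{i\kappa(z'-z)}\Pi F\,dz',\\
u^\sharp=(1-\Pi)GF .
\end{gathered}
\end{equation}
We call these the \emph{rightward}, \emph{leftward} and \emph{wide-angle} waves.

\begin{thm}\label{thm:arrest}
There are absolute constants $\delta_0,C>0$ with the following property. Let $\alpha,\theta\ge0$ and $\delta=(\alpha+\theta)^{1/2}\in(0,\delta_0]$. Suppose that $f$ is radial,
\[
\|f\|_{L^2}^2\le(1+\alpha)M_c,\qquad \|\nabla f\|_{L^2}^2\le\theta^2M_c,\qquad \supp\widehat f\subset\{|\xi|\le\delta\},
\]
and that
\[
0<Z\le Z_*:=\exp\big(10^{-4}|\log\delta|^2\big).
\]
Then \eqref{LS} has a continuous solution, radial in $x$, such that for $0\le z\le Z$,
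\begin{gather}
|u(z,x)|\le C\delta\langle\delta x\rangle^{-1/2},\label{est1}\\
\|\nabla u^+(z)\|_{L^2}^2\le(2+C\delta^{1/2})\big(\alpha+\sqrt{\alpha^2+\theta^2}\big)M_c,\label{est2}\\
\|u^-(z)\|_{L^2}^2+\Big|\|\kappa^{1/2}u^+(z)\|_{L^2}^2-\|\kappa^{1/2}f\|_{L^2}^2\Big|\le C\delta^4,\label{est3}\\
|u^\sharp(z,x)|\le Z_*^{-8}\jx^{-1/2}.\label{est4}
\end{gather}
\end{thm}

When $\theta\ll\alpha$, the bound \eqref{est2} says that the width $\|\nabla Q\|_{L^2}/\|\nabla u^+\|_{L^2}$ stays above $(\frac12-o(1))\alpha^{-1/2}$. This is the scale predicted in \cite{Fibich96}. By \eqref{est3}, all but $O(\delta^4)$ of the incident power crosses the slab.

For a radial $\phi\in H^1$ and $f=f_\ep$ one can take $\theta$ comparable to $\ep$, and \eqref{NLS} collapses on the scale $z\sim\ep^{-2}$. The theorem reaches the thickness $Z=\ep^{-K}$, for any $K$, as soon as $\alpha\le\exp(-C_K|\log\ep|^{1/2})$. In particular it covers $\alpha\le\ep^\eta$ for every $\eta>0$.

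Our second result justifies the paraxial approximation. Its first part needs no symmetry and no bound on the power. Its second part shows that the solutions of Theorem \ref{thm:arrest} follow the Schr\"odinger solution before the collapse.

\begin{thm}\label{thm:limit}
Let $0<\gamma\le4$, $\phi\in H^\gamma(\R^2)$ and $0<T<\infty$. Suppose that the solution $v$ of \eqref{NLS} exists on $[0,T]$, and write $L^4_T=L^4([0,T]\times\R^2)$. There are $\ep_0,\rho,C>0$, depending on $\phi,\gamma,T$, such that the following holds for $0<\ep\le\ep_0$, with $v^\ep$ defined by \eqref{ansatz}.
\begin{itemize}
\item[(1)] If $f=f_\ep$ and $Z=T\ep^{-2}$, then \eqref{LS} has exactly one solution with $\|v^\ep-v\|_{L^4_T}\le\rho$, and it satisfies
\[
\|v^\ep-v\|_{L^4_T}\le C\ep^{\gamma/2}.
\]
\item[(2)] If $f,\delta,Z,u$ are as in Theorem \ref{thm:arrest}, $Z\ge T\ep^{-2}$ and $\delta^2+\|f-f_\ep\|_{L^2}\le\rho$, then
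\[
\|v^\ep-v\|_{L^4_T}\le C\big(\ep^{\gamma/2}+\delta^2+\|f-f_\ep\|_{L^2}\big).
\]
\end{itemize}
\end{thm}

As an example, take $\phi=Q\e^{-i|x|^2/2}$. The solution of \eqref{NLS} is
\[
v(t,x)=\frac1{1-t}\,Q\Big(\frac x{1-t}\Big)\exp\Big(\frac{i(t-|x|^2)}{2(1-t)}\Big),
\]
which collapses at $t=1$. The two theorems, with $\theta=C\ep$ and $\gamma=4$, give the following.

\begin{cor}
Fix $\eta>0$ and $K>2$, and let $\phi,v$ be as above. Let $0\le\alpha\le\ep^\eta$, $f=(1+\alpha)^{1/2}f_\ep$ and $Z=\ep^{-K}$. For all small $\ep$, \eqref{LS} has a solution with
\[
\sup_{0\le t\le\ep^{2-K}}\|v^\ep(t)\|_{L^\infty}\le C\ep^{-1}(\alpha+\ep)^{1/2}.
\]
For every $T<1$, it satisfies $\|v^\ep-v\|_{L^4_T}=O(\alpha+\ep)$ as $\ep\to0$.
\end{cor}

\begin{remark}
Because of the restriction $Z\le Z_*$, Theorem \ref{thm:arrest} does not cover the limit $\ep\to0$ with a fixed $\alpha>0$. Arrest in that limit, for large $\alpha$, or without axial symmetry remains open. We also do not prove uniqueness in Theorem \ref{thm:arrest}, a lower bound matching \eqref{est2}, or the repeated focusing described in \cite{FF,Fibich96}.
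\end{remark}

\subsection{Key ingredients of the proofs}

Up to a coefficient, \eqref{env} differs only in the sign of $\Delta$ from the Schr\"odinger-wave equation that Lei and Wu \cite{LW} use for the non-relativistic limit of the Klein--Gordon equation. We take three ideas from their paper. The first is to remove $\ep$ from the equation by the map $\e^{iz}\Se$. The second is to isolate a leftward wave, which is small because its data are small and its forcing is non-resonant. The third is the high-low decomposition of the Schr\"odinger solution. For recent work on related singular limits of evolution equations, see \cite{CHN,JSW}.

The argument of \cite{LW} rests on a uniform space-time $L^4$ bound, and such a bound is lost at a collapse. We replace it by an a priori estimate in the space $\X$ of continuous functions on $S$, radial in $x$, with norm
\[
\|u\|_\X=\sup_S\jx^{1/2}|u| .
\]

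\begin{prop}\label{prop:key}
Let $f,\delta,Z$ be as in Theorem \ref{thm:arrest}. Let $m=m(x)$ be radial, with $0\le m\le1$ and $\supp\widehat m\subset\{|\xi|\le\delta\}$. Suppose that
\[
u=\e^{iz\kappa}f+GF\ \text{ in }S,\qquad F=\one_S\,m|u|^2u,\qquad \|u\|_\X^2\le\delta^{9/10}.
\]
Then \eqref{est1}--\eqref{est4} hold. In particular, $\|u\|_\X^2\le C\delta$.
\end{prop}

Theorem \ref{thm:arrest} follows from this by degree theory. The proposition is proved in three steps.

\medskip
$\bullet$ \emph{Decay of the wide-angle wave.}
A wave of transverse frequency $s\gg\|u\|_\X^2$ leaves the axis quickly, so the potential $|u|^2$ is a small perturbation for it in the local smoothing norm. Iterating in $s$ makes $u^\sharp$ smaller than every power of $\delta$. This removes the evanescent modes, which cause the ill-posedness. The use of radial decay to gain frequency decay is in the spirit of Killip, Tao and Visan \cite{KTV}.

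\medskip
$\bullet$ \emph{An adiabatic invariant for the leftward wave.}
What remains is a Hamiltonian system for $u^\pm$, with one boundary condition on each face. Its energy is indefinite, because the leftward wave enters with a negative sign. We iterate the normal form for this wave by Neishtadt's method \cite{Neishtadt}, and find that the power of its free part is almost constant across the slab. That part can therefore be removed from the energy.

\medskip
$\bullet$ \emph{Coercivity of the corrected energy.}
The resulting energy of $u^+$ is the Schr\"odinger energy plus a correction of higher order. On a beam close to $\lambda Q(\lambda x)$ it is at least $M_c(\frac14\lambda^4-\alpha\lambda^2)$, up to smaller terms. The positive sign of the first term is the arrest mechanism of \cite{Fibich96}. We derive the bound from the sharp Gagliardo--Nirenberg inequality alone, with no modulation analysis.

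\subsection{Organization of the paper}
Section \ref{sec:pre} collects notation and auxiliary estimates. Proposition \ref{prop:key} is proved in Section \ref{sec:key}, Theorem \ref{thm:arrest} in Section \ref{sec:exist}, and Theorem \ref{thm:limit} in Section \ref{sec:limit}.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}\label{sec:not}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2)$, and $\jx=(1+|x|^2)^{1/2}$. The Fourier transform and $\nabla$ act in $x$. Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. The operator $P_{\le s}$ has symbol $\chi(\xi/s)$, and $P_{>s}=1-P_{\le s}$. We take $\delta_0$ so small that $Z_*\ge\delta^{-10}$.

\subsection{Useful lemmas}

The operators $P_{\le s}$ are dominated by the maximal function. Hence they are bounded, uniformly in $s$, on $\X$ and on $L^2(\jx^pdx)$ for $|p|\le1$. The fractional Hardy inequality for the distance to the unit circle gives
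\begin{equation}\label{hardy}
\big\||\kappa|^{-2p}\widehat g\,\big\|\lesssim\|\jx^pg\|,\qquad 0\le p<\tfrac12 .
\end{equation}
We also use the Agmon and radial Sobolev inequalities
\begin{equation}\label{sob}
\|g\|_{L^\infty}^2\lesssim\|g\|\|\Delta g\|,\qquad |x||g(x)|^2\lesssim\|g\|\|\nabla g\|\quad(g\text{ radial}).
\end{equation}

The first part of the next lemma is the local smoothing estimate of \cite{AH,KPV}.

\begin{lem}\label{lem:smooth}
Let $0<s\le1$. For a weight $\omega\ge0$ on $\R^3$, put $[\omega]=\sum_{j=1,2}\int\sup\omega^2\,dx_j$, where the supremum is over the other two variables. Then
\begin{equation}\label{sm0}
\|\omega P_{>s}G(\omega F)\|_{L^2(\R^3)}\lesssim s^{-1}[\omega]\,\|F\|_{L^2(\R^3)}.
\end{equation}
If $F$ is supported in $S$ and $Z\le Z_*$, then
\begin{align}
\|\jx^{-1/4}GF\|_{L^2(S)}&\lesssim Z_*\|\jx^{1/4}F\|_{L^2(S)},\label{sm1}\\
\|\jx^{-1/2}P_{>s}GF\|_{L^2(S)}&\lesssim s^{-1}\log Z_*\,\|\jx^{1/2}F\|_{L^2(S)}.\label{sm2}
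\end{align}
\end{lem}

\begin{proof}
By rotation invariance, \eqref{G} also holds with $x_j$ in the role of $z$. Differentiating it and using Plancherel's theorem in the other two variables, we get
\[
\|\partial_jGF\|_{L^\infty_{x_j}L^2}\le\tfrac12\|F\|_{L^1_{x_j}L^2}.
\]
Since $P_{>s}g=\sum_jk_j*\partial_jg$ with $\|k_j\|_{L^1(\R^2)}\lesssim s^{-1}$, H\"older's inequality gives \eqref{sm0}.

By \eqref{hardy} with $p=\frac14$ and its dual, $\jx^{-1/4}\kappa^{-1}\e^{i\kappa|z|}\jx^{-1/4}$ is bounded on $L^2(\R^2)$, uniformly in $z$. This proves \eqref{sm1}, and the same bound holds for $P_{>s}G$.

Finally, let $\eta=1/\log Z_*$ and $\omega=\jx^{-1/2-\eta}$, so that $[\omega]\lesssim\eta^{-1}$. Interpolation with change of weights between \eqref{sm0} and \eqref{sm1} gives \eqref{sm2} with a constant $\lesssim(s\eta)^{-1}Z_*^{4\eta}\lesssim s^{-1}\log Z_*$.
\end{proof}

If $|F|\lesssim\one_S\jx^{-3/2}$, the convolution in \eqref{G} converges absolutely. It agrees with the Fourier expression, by truncation and \eqref{sm1}.

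Next, let $\mathfrak H$ be a complex Hilbert space, and regard $\mathfrak H^2$, with points $Y=(a,b)$, as a real Hilbert space. We call a vector field \emph{Hamiltonian} if it has the form $\frac i2(-\partial_{\bar a}K,\partial_{\bar b}K)$ with $K$ real. The choice $K=-4\|b\|^2$ gives $AY=(0,-2ib)$. The following lemma is a form of Neishtadt's averaging theorem \cite{Neishtadt}; see \cite{Bambusi} for infinite dimensions. We include the proof because we need \eqref{av3}.

\begin{lem}\label{lem:av}
Let $R\ge1$. Let $\cP=(\cP_a,\cP_b)$ be a Hamiltonian vector field which extends holomorphically to the ball of radius $R+3$ in the complexification of $\mathfrak H^2$, and is bounded there by $\mu$. If $\mu$ is small enough, there is a $C^1$ map $\beta:\{\|Y\|\le R\}\to\mathfrak H$ such that
\begin{gather}
\|\beta(Y)-b\|\le C\mu,\qquad\|D\beta(Y)\|\le C,\label{av1}\\
\big|D(\|\beta\|^2)(Y)[AY+\cP(Y)]\big|\le C\e^{-c/\mu},\label{av2}\\
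\big\|\beta(Y)-b-\tfrac i2\cP_b(Y)\big\|\le C\mu(\mu+\|b\|).\label{av3}
\end{gather}
The constants and the smallness threshold depend only on $R$.
\end{lem}

\begin{proof}
The group $\e^{\tau A}$ is $\pi$-periodic, isometric and symplectic. For a vector field $W$, let $W_\tau=\e^{-\tau A}W\circ\e^{\tau A}$, let $\langle W\rangle$ be the mean of $W_\tau$ over a period, and let $|W|_r$ be the supremum of $\|W\|$ on the complex ball of radius $r$. Put $d=C_1\mu$, with $C_1$ large, and $r_j=R+3-jd$.

Suppose that $j$ symplectic changes of variables have brought $A+\cP$ to the form $A+\cZ_j+\cR_j$, where both new terms are Hamiltonian and
\[
\cZ_j=\langle\cZ_j\rangle,\qquad|\cZ_j|_{r_j}\le(2-2^{1-j})\mu,\qquad|\cR_j|_{r_j}\le2^{-j}\mu .
\]
This holds for $j=0$ with $\cZ_0=0$. Let $\varphi_t$ be the flow of the Hamiltonian field
\[
\Xi=\frac1\pi\int_0^\pi\tau\,(\cR_j-\langle\cR_j\rangle)_\tau\,d\tau,\qquad|\Xi|_{r_j}\le\pi2^{-j}\mu .
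\]
Integration by parts gives $D\Xi(Y)AY-A\Xi(Y)=(\cR_j-\langle\cR_j\rangle)(Y)$, so that $\frac d{dt}\varphi_t^*A=\varphi_t^*(\langle\cR_j\rangle-\cR_j)$. Hence the pull-back by $\varphi_1$ produces $\cZ_{j+1}=\cZ_j+\langle\cR_j\rangle$ and
\[
\cR_{j+1}=(\varphi_1^*-1)(\cZ_j+\cR_j)+\int_0^1(\varphi_t^*-1)(\langle\cR_j\rangle-\cR_j)\,dt .
\]
Cauchy's estimates give $|(\varphi_t^*-1)W|_{r_{j+1}}\le Cd^{-1}|\Xi|_{r_j}|W|_{r_j}$ for $0\le t\le1$. This closes the induction if $C_1$ is large.

After $\lfloor1/d\rfloor$ steps we reach a field $A+\cZ+\cR$ with $|\cZ|_{R+2}\le2\mu$ and $|\cR|_{R+2}\le C\e^{-c/\mu}$. The total change of variables is $C\mu$-close to the identity. So is its inverse $\Psi$, which is defined on the ball of radius $R+1$. Thus $\|D\Psi-1\|\le C\mu$ for $\|Y\|\le R$. Let $\beta$ be the second component of $\Psi$. Then \eqref{av1} holds, and
\begin{equation}\label{conj}
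D\beta(Y)[AY+\cP(Y)]=-2i\beta(Y)+\cZ_b(\Psi(Y))+O(\e^{-c/\mu}).
\end{equation}
The Hamiltonian of $\cZ=\langle\cZ\rangle$ is invariant under $b\mapsto\e^{i\tau}b$. Therefore $\re\langle\cZ_b(a,b),b\rangle=0$, which gives \eqref{av2}. Also $\cZ_b(a,0)=0$, so $\|\cZ_b(\Psi(Y))\|\le C\mu\|\beta(Y)\|$. The left side of \eqref{conj} equals $-2ib+\cP_b(Y)+O(\mu(\mu+\|b\|))$, and \eqref{av3} follows.
\end{proof}

\subsection{Some known results}

\begin{lem}[Weinstein \cite{Weinstein}]\label{lem:GN}
For $h\in H^1(\R^2)$, one has $\frac{M_c}2\|h\|_{L^4}^4\le\|h\|^2\|\nabla h\|^2$.
\end{lem}

Write $G=G_++G_-+G_0$, where $G_0=P_{>1/4}G$ and
\[
G_\pm F=\frac i{2\kappa}\int_{\pm(z-z')>0}\e^{i\kappa|z-z'|}P_{\le1/4}F(z')\,dz' .
\]
In the next lemma, the bound for $G$ is due to Kenig, Ruiz and Sogge \cite{KRS}; see also \cite{Gutierrez}. The bounds for $G_\pm$ and $\e^{\pm iz\kappa}$ are the Strichartz estimates \cite{KT} that follow from the $|z|^{-1}$ decay of the kernel of $\e^{iz\kappa}P_{\le1/2}$.

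\begin{lem}\label{lem:str}
The operators $G,G_\pm,G_0$ are bounded from $L^{4/3}(\R^3)$ to $L^4(\R^3)$. The operators $G_\pm$ are also bounded from $L^1_zL^2_x$ to $L^4(\R^3)$. If $\supp\widehat g\subset\{|\xi|\le\frac14\}$, then $\|\e^{\pm iz\kappa}g\|_{L^4(\R^3)}\lesssim\|g\|$.
\end{lem}

\begin{lem}[Stability and persistence of regularity; see \cite{KV}]\label{lem:NLS}
Let $v\in C([0,T];L^2)\cap L^4_T$ solve \eqref{NLS}. There are $c,C>0$, depending on $\|\phi\|$ and $\|v\|_{L^4_T}$, with the following property. If $\widetilde\phi\in H^4$ and $\|\widetilde\phi-\phi\|\le c$, then the solution $\widetilde v$ with data $\widetilde\phi$ exists on $[0,T]$, and
\[
\|\widetilde v-v\|_{L^4_T}\le C\|\widetilde\phi-\phi\|,\qquad\sup_{[0,T]}\|\widetilde v\|_{H^4}\le C\|\widetilde\phi\|_{H^4}.
\]
\end{lem}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

All implicit constants in this section are absolute. Recall that $\nu=\delta^{3/4}$, and note that $|F|\le\jx^{-3/2}$.

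\subsection{The wide-angle wave}

\begin{lem}\label{lem:wide}
For an interval $I\subset[0,Z]$, let $u_I^\sharp=(1-\Pi)G(\one_IF)$. Then
\[
\|u_I^\sharp\|_\X+\|u_I^\sharp\|_{L^4(S)}\le Z_*^{-8}.
\]
In particular, \eqref{est4} holds.
\end{lem}

\begin{proof}
Set
\[
\mathcal A(s)=\|\jx^{-1/2}P_{>s}u\|_{L^2(S)},\qquad\mathcal B(s)=\|\jx^{1/2}P_{>s}F\|_{L^2(S)}.
\]
For $2\delta\le s\le1$ we have $P_{>s}f=0$, and so $P_{>s}u=P_{>s}GF=P_{>s/2}G(P_{>s}F)$. By \eqref{sm1} and \eqref{sm2},
\begin{equation}\label{AB}
\mathcal A(s)\lesssim Z_*^{3/2},\qquad\mathcal A(s)\lesssim s^{-1}\log Z_*\,\mathcal B(s).
\end{equation}
Let $s\ge8\delta$ and $u_0=P_{\le s/8}u$. The frequencies of $m|u_0|^2u_0$ lie in $\{|\xi|\le s/2\}$, so $P_{>s}$ annihilates this function. Moreover,
\[
\big||u|^2u-|u_0|^2u_0\big|\lesssim\|u\|_\X^2\,\jx^{-1}|P_{>s/8}u| .
\]
Hence $\mathcal B(s)\lesssim\delta^{9/10}\mathcal A(s/8)$. Together with \eqref{AB}, this gives, for small $\delta$,
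\[
\mathcal A(s)\le\delta^{1/20}\mathcal A(s/8),\qquad\delta^{4/5}\le s\le1 .
\]
Starting from $s=\nu/8$, we may apply this inequality $\lfloor|\log\delta|/(20\log8)\rfloor\ge|\log\delta|/45$ times. The product of the factors is at most $\exp(-|\log\delta|^2/900)\le Z_*^{-11}$. Therefore
\begin{equation}\label{Bsmall}
\mathcal B(\nu)\le Z_*^{-9}.
\end{equation}

Now $1-\Pi=(1-\Pi)P_{>\nu}$. Let $q(\xi)=\|\widehat{P_{>\nu}F}(\cdot,\xi)\|_{L^2_z}$. By \eqref{G} and the Cauchy--Schwarz inequality in $z'$,
\[
|\widehat{u_I^\sharp}(z,\xi)|\lesssim Z_*^{1/2}\one_{|\xi|\le2}|\kappa|^{-1/4}\cdot|\kappa|^{-3/4}q+\one_{|\xi|>2}|\xi|^{-3/2}q .
\]
Both $\one_{|\xi|\le2}|\kappa|^{-1/4}$ and $\one_{|\xi|>2}|\xi|^{-3/2}$ belong to $L^2\cap L^4$. Using \eqref{hardy} with $p=\frac38$ and \eqref{Bsmall}, we obtain
\[
\sup_z\|\widehat{u_I^\sharp}(z)\|_{L^1\cap L^{4/3}}\lesssim Z_*^{-17/2}.
\]
The $L^4(S)$ bound follows from the Hausdorff--Young inequality. The function $\widehat{u_I^\sharp}$ is radial and supported in $\{|\xi|\ge\nu\}$, and the Bessel function satisfies $|J_0(r)|\lesssim\langle r\rangle^{-1/2}$. Thus $|u_I^\sharp|\lesssim\nu^{-1/2}\jx^{-1/2}Z_*^{-17/2}$, which gives the bound in $\X$.
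\end{proof}

\subsection{Leftward and rightward waves}

Let $\mathfrak H=\Pi L^2(\R^2)$, and define
\[
a=\e^{-iz}\kappa^{1/2}u^+,\qquad b=\e^{-iz}\kappa^{1/2}u^-,\qquad w=\kappa^{-1/2}(a+b),\qquad\cN(w)=\Pi(m|w|^2w).
\]
Then $Y=(a,b)\in C^1([0,Z];\mathfrak H^2)$, and \eqref{split} gives the crude bound $\|Y\|\lesssim Z_*$. Since $u=\e^{iz}w+u^\sharp$, Lemma \ref{lem:wide} shows that
\[
\|\e^{-iz}\Pi F-\cN(w)\|\lesssim Z_*^{-8}\|\jx^{-3/2}\|\lesssim Z_*^{-8}.
\]
Differentiating \eqref{split}, we find
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_za&=i(\kappa-1)a+\tfrac i2\kappa^{-1/2}\cN(w)+O_{L^2}(Z_*^{-8}),&\quad a(0)&=\kappa^{1/2}f,\\
\partial_zb&=-i(\kappa+1)b-\tfrac i2\kappa^{-1/2}\cN(w)+O_{L^2}(Z_*^{-8}),&b(Z)&=0 .
\end{aligned}\right.
\end{equation}
Without the error terms, this is the Hamiltonian system generated by
\[
\cH=2\langle(1-\kappa)a,a\rangle-2\langle(1+\kappa)b,b\rangle-\frac12\int m|w|^4\,dx .
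\]
That system also conserves the flux $\|a\|^2-\|b\|^2$, because $\langle\cN(w),w\rangle$ is real. Taking the errors into account, we get
\begin{equation}\label{flux}
\|a(z)\|^2-\|b(z)\|^2=\|\kappa^{1/2}f\|^2-\|b(0)\|^2+O(Z_*^{-6}).
\end{equation}

\subsection{An almost conserved quantity for the leftward wave}

Write the vector field of $\cH$ as $A+\cP$, so that
\[
\cP_b=i(1-\kappa)b-\tfrac i2\kappa^{-1/2}\cN(w).
\]
On $\mathfrak H$, the operator $1-\kappa$ has norm at most $\nu^2$, and $\|w\|_{L^\infty}\lesssim\nu\|w\|$. Hence $\cP$ is the sum of a linear map and a real cubic map, both of norm $O(\nu^2)$. We apply Lemma \ref{lem:av} with $R^2=2M_c+2$ and $\mu=C\nu^2$, and abbreviate $\beta(z)=\beta(Y(z))$. Let $g=\kappa^{-1/2}a=\e^{-iz}u^+$.

\begin{lem}\label{lem:left}
For $0\le z\le Z$, one has $\|Y\|\le R$, $\|b\|\lesssim\nu^2$, and
\begin{equation}\label{beta}
\|\beta(z)\|^2=\|\beta(Z)\|^2+O(Z_*^{-7}),\qquad\beta=b+\tfrac14\cN(g)+O_{L^2}(\nu^4).
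\end{equation}
\end{lem}

\begin{proof}
Let $[z_1,Z]\subset[0,Z]$ be the largest interval ending at $Z$ on which $\|b\|\le1$. By \eqref{flux}, $\|Y\|\le R$ there. By \eqref{av1}, \eqref{av2} and \eqref{sys},
\[
\big|\partial_z\|\beta\|^2\big|\lesssim\e^{-c/\nu^2}+Z_*^{-8}\lesssim Z_*^{-8}\qquad\text{on }[z_1,Z].
\]
Since $b(Z)=0$, \eqref{av1} gives $\|\beta(Z)\|\lesssim\nu^2$. Therefore $\|b\|\le\|\beta\|+C\nu^2\lesssim\nu^2$ on $[z_1,Z]$, and $z_1=0$ by continuity. Finally, $\cP_b=-\frac i2\cN(g)+O_{L^2}(\nu^4)$, so the second formula in \eqref{beta} follows from \eqref{av3}.
\end{proof}

We now expand $\cH$ up to errors of size $\nu^6=\delta^{9/2}$. For $|\xi|\le\nu$,
\[
2\kappa(1-\kappa)=|\xi|^2-(1-\kappa)^2=|\xi|^2-\tfrac14|\xi|^4+O(\nu^6).
\]
Since $w=g+\kappa^{-1/2}b$ and $\|b\|+\|\cN(g)\|\lesssim\nu^2$, we also have
\begin{gather*}
2\langle(1+\kappa)b,b\rangle=4\|b\|^2+O(\nu^6),\\
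\frac12\int m|w|^4=\frac12\int m|g|^4+2\re\langle\cN(g),b\rangle+O(\nu^6).
\end{gather*}
By \eqref{beta},
\[
4\|\beta\|^2=4\|b\|^2+2\re\langle\cN(g),b\rangle+\tfrac14\|\cN(g)\|^2+O(\nu^6).
\]
Adding these formulas gives $\cH+4\|\beta\|^2=\cH_+(g)+O(\nu^6)$, where
\begin{equation}\label{Hplus}
\cH_+(g)=\|\nabla g\|^2-\frac12\int m|g|^4\,dx+\frac14\big(\|\cN(g)\|^2-\|\Delta g\|^2\big).
\end{equation}

The differential of $\cH$ is bounded on $\{\|Y\|\le R\}$, so $\cH$ varies by $O(Z_*^{-7})$ along \eqref{sys}. The same is true of $\|\beta\|^2$. At the entrance we have $g(0)=f$ and
\[
\|\cN(f)\|^2\le\|f\|_{L^6}^6\lesssim\|f\|^2\|\nabla f\|^4\lesssim\delta^8 .
\]
Consequently, for $0\le z\le Z$,
\begin{equation}\label{energy}
\cH_+(g(z))\le\theta^2M_c+C\delta^{9/2}.
\end{equation}
Next, $\|a\|^2=\langle\kappa g,g\rangle=\|g\|^2-\frac12\|\nabla g\|^2+O(\nu^4)$ and $\nu^4=\delta^3$. Thus \eqref{flux} and Lemma \ref{lem:left} give
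\begin{equation}\label{mass}
\|g(z)\|^2\le(1+\alpha)M_c+\tfrac12\|\nabla g(z)\|^2+C\delta^3 .
\end{equation}

\subsection{Coercivity of the corrected energy}

\begin{lem}\label{lem:coer}
If $g\in\mathfrak H$ satisfies \eqref{energy} and \eqref{mass}, then
\[
\|\nabla g\|^2\le(2+C\delta^{1/2})\big(\alpha+\sqrt{\alpha^2+\theta^2}\big)M_c,\qquad\|\Delta g\|\lesssim\delta^2 .
\]
\end{lem}

\begin{proof}
Let $\lambda=\max\{\delta,M_c^{-1/2}\|\nabla g\|\}$. Since $\|\nabla g\|\le\nu\|g\|$, \eqref{mass} gives $\|g\|^2\le4M_c$ and $\lambda\le2\nu$. Write
\[
g(x)=\lambda h(\lambda x),\qquad\cN(g)(x)=\lambda^3n(\lambda x),\qquad m(x)=\widetilde m(\lambda x).
\]
Then $\|\nabla h\|^2\le M_c$ and $\|h\|+\|n\|\lesssim1$, and $\widehat h,\widehat n$ are supported in $\{|\xi|\le\nu/\lambda\}$. With $E=\|\nabla h\|^2-\frac12\int\widetilde m|h|^4$, the hypotheses imply
\begin{gather}
\lambda^2E+\tfrac14\lambda^4\big(\|n\|^2-\|\Delta h\|^2\big)\le\theta^2M_c+C\delta^{9/2},\label{c1}\\
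\|h\|^2-M_c\le\big(\alpha+\tfrac12\lambda^2\big)M_c+C\delta^3 .\label{c2}
\end{gather}
As $\lambda\|\Delta h\|\le\nu\|\nabla h\|$ and $\theta\le\delta^2$, \eqref{c1} gives $E\le C\nu^2$.

By Lemma \ref{lem:GN}, the functional
\[
J(\psi)=\|\psi\|^2\|\nabla\psi\|^2-\frac{M_c}2\int\widetilde m|\psi|^4\,dx
\]
is nonnegative on $H^1$. By \eqref{c2},
\begin{equation}\label{c3}
0\le J(h)=M_cE+(\|h\|^2-M_c)\|\nabla h\|^2\le C\nu^2 .
\end{equation}
The second derivative of $J$ is bounded on bounded subsets of $H^1$. Hence, for $\|\psi\|_{H^1}\le1$,
\[
0\le J(h\pm\nu\psi)\le\pm\nu J'(h)\psi+C\nu^2,
\]
and so $\|J'(h)\|_{H^{-1}}\lesssim\nu$. Testing against functions with frequencies in $\{|\xi|\le\nu/\lambda\}$, we obtain
\begin{equation}\label{c4}
\big\|\,\|\nabla h\|^2h-\|h\|^2\Delta h-M_c\,n\,\big\|\lesssim\nu^2/\lambda\le\delta^{1/2}.
\end{equation}

If $\|h\|^2\ge M_c/2$, then \eqref{c4} gives $\|\Delta h\|\lesssim1$. If $\|h\|^2<M_c/2$, then \eqref{c3} gives $\|\nabla h\|^2\le2E\lesssim\nu^2$, and so $\|\Delta h\|\lesssim\nu^2/\lambda\le1$. In both cases $\|\Delta g\|\lesssim\lambda^2$. It remains to prove that
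\begin{equation}\label{c5}
\lambda^2\le(2+C\delta^{1/2})\big(\alpha+\sqrt{\alpha^2+\theta^2}\big).
\end{equation}
This is clear if $\lambda=\delta$, because $\delta^2=\alpha+\theta$. Otherwise $\|\nabla h\|^2=M_c$, and \eqref{c3} gives
\begin{equation}\label{c6}
M_c-\|h\|^2\le E\le C\nu^2 .
\end{equation}
With \eqref{c2}, this shows that $\|h\|^2=M_c+O(\nu^2)$. Then \eqref{c4} reads $n=h-\Delta h+O_{L^2}(\delta^{1/2})$, whence
\[
\|n\|^2-\|\Delta h\|^2=\|h\|^2+2\|\nabla h\|^2+O(\delta^{1/2})=3M_c+O(\delta^{1/2}).
\]
By \eqref{c6} and \eqref{c2}, $E\ge-(\alpha+\frac12\lambda^2)M_c-C\delta^3$. We insert the last two relations in \eqref{c1} and use $\lambda\ge\delta$ to absorb the errors. The result is
\[
\big(\tfrac34-\tfrac12-C\delta^{1/2}\big)\lambda^4\le\alpha\lambda^2+\theta^2 .
\]
Solving this quadratic inequality for $\lambda^2$ gives \eqref{c5}.
\end{proof}

\subsection{End of the proof}

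Lemma \ref{lem:coer} gives \eqref{est2}. It also gives $\|\nabla g\|\lesssim\delta$ and $\|\Delta g\|\lesssim\delta^2$, so \eqref{sob} yields
\[
|u^+|=|g|\lesssim\delta\langle\delta x\rangle^{-1/2},\qquad\|\cN(g)\|\lesssim\delta^2 .
\]
By \eqref{beta} and $b(Z)=0$, we get $\|\beta(Z)\|\lesssim\delta^2$. Then $\|\beta(z)\|\lesssim\delta^2$ and $\|b(z)\|\lesssim\delta^2$ for all $z$. Together with \eqref{flux}, this proves \eqref{est3}. Since $u^-$ has frequencies at most $\nu$, \eqref{sob} gives $|u^-|\lesssim\delta^2\jx^{-1/2}$. Adding \eqref{est4}, we obtain \eqref{est1}. The proposition is proved. \qed

\section{Existence beyond the collapse distance}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:arrest}]
Choose $\psi$ with $\psi(0)=1$ such that $\widehat\psi\in C_c^\infty$ is radial and nonnegative, and put $m_k(x)=\psi(x/k)^2$. For large $k$ and $0\le\sigma\le1$, the function $\sigma m_k$ is admissible in Proposition \ref{prop:key}. Define
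\[
\mathcal T_k(u)=G(\one_S\,m_k|u|^2u)\big|_S .
\]
Since $m_k$ decays rapidly, $\mathcal T_k(u)$ and its first derivatives are $O(\jx^{-1})$, uniformly for $u$ in bounded subsets of $\X$. Hence $\mathcal T_k:\X\to\X$ is continuous and compact.

Let $\mathcal O=\{u\in\X:\|u\|_\X^2<\delta^{9/10}\}$. By \eqref{sob}, $\|\e^{iz\kappa}f\|_\X^2\lesssim\delta^2$, so $\e^{iz\kappa}f\in\mathcal O$. By Proposition \ref{prop:key}, if $\delta_0$ is small, the equation
\[
u=\e^{iz\kappa}f+\sigma\mathcal T_k(u)
\]
has no solution on $\partial\mathcal O$ for any $\sigma\in[0,1]$. Its Leray--Schauder degree in $\mathcal O$ is one at $\sigma=0$. It therefore has a solution $u_k\in\mathcal O$ at $\sigma=1$.

The sources $\one_Sm_k|u_k|^2u_k$ are bounded by $\one_S\jx^{-3/2}$. The kernel of $G$ and its gradient are integrable against this majorant, so the $u_k$ are equicontinuous. A subsequence converges locally uniformly on $S$ to some $u$ with $\|u\|_\X^2\le\delta^{9/10}$. By dominated convergence, $u$ solves \eqref{LS}. Proposition \ref{prop:key} with $m=1$ now gives \eqref{est1}--\eqref{est4}.
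\end{proof}

\section{Schr\"odinger profile and the paraxial limit}\label{sec:limit}

In this section the constants may depend on $\phi,\gamma,T$.

\subsection{The linearized problem}

For $h\in L^4(\R^3)$, put $U=\e^{iz}\Se h$, so that $\|U\|_{L^4}=\|h\|_{L^4}$. Define the real-linear operators
\[
Vr=2|U|^2r+U^2\bar r,\qquad\cK=GV .
\]
The operator $\cK$ is not small. However, as $\ep\to0$ its powers decouple into a forward and a backward Volterra part.

\begin{lem}\label{lem:lin}
Let $\mathcal V\subset L^4(\R^3)$ be compact. For all small $\ep$ and all $h\in\mathcal V$, the operator $1-\cK$ is invertible on $L^4(\R^3)$, and the inverse is bounded uniformly in $\ep$ and $h$.
\end{lem}

\begin{proof}
Let $\Lambda=1+\sup_{\mathcal V}\|h\|_{L^4}$, and consider any $h$ with $\|h\|_{L^4}\le\Lambda$. By Lemma \ref{lem:str}, $\cK$ is bounded and Lipschitz in $h$, uniformly in $\ep$. Divide the $z$-axis into $J=J(\Lambda)$ intervals $I_j$ on which $U$ is so small in $L^4$ that $\|G_\pm V\one_{I_j}\|_{L^4\to L^4}\le\frac12$. The operators $G_\pm V$ are block triangular with respect to this partition. Counting monotone sequences of indices, we get
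\[
\|(G_\pm V)^n\|_{L^4\to L^4}\le(n+2)^J2^{-n}.
\]
Fix $n=n(\Lambda)$ such that $\|\cK(G_\pm V)^n\|_{L^4\to L^4}\le\frac18$.

Suppose now that $h$ is a Schwartz function whose space-time Fourier transform has compact support. Call an operator $B$ negligible if $\||U|B|U|\|_{L^2\to L^2}\to0$ as $\ep\to0$. In that case $\|VBV\|_{L^4\to L^{4/3}}\to0$, by H\"older's inequality. The operator $G_0$ is negligible by \eqref{sm0}, since $[\,|U|\,]\lesssim\ep$.

Let $\zeta$ be the frequency dual to $z$. Let $\Gamma_\pm$ be smooth multipliers in $\zeta$, equal to $1$ for $|\zeta\mp1|\le\frac14$ and supported in $|\zeta\mp1|\le\frac12$. The symbol of $G_\pm$ is
\[
\frac{\chi(4\xi)}{2\kappa(\pm\zeta-\kappa-i0)} .
\]
So $(1-\Gamma_\pm)G_\pm$ has a bounded symbol, and it is negligible because $\|U\|_{L^\infty}\lesssim\ep$. The operator $V$ moves the frequency $\zeta$ to $\zeta+O(\ep^2)$ or to $2-\zeta+O(\ep^2)$. Hence $\Gamma_\pm V\Gamma_\mp=0$ for small $\ep$.

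In $\cK^{n+1}$, each of the last $n$ factors $G$ stands between two factors $V$. We replace these factors by $\Gamma_+G_++\Gamma_-G_-$, note that the mixed products vanish, and then remove $\Gamma_\pm$ again. This gives
\[
\cK^{n+1}=\cK(G_+V)^n+\cK(G_-V)^n+o(1)
\]
in operator norm, and so $\|\cK^{n+1}\|_{L^4\to L^4}\le\frac14+o(1)$.

The set $\mathcal V$ has arbitrarily fine finite nets consisting of such $h$. By the Lipschitz dependence, $\|\cK^{n+1}\|_{L^4\to L^4}\le\frac12$ for all $h\in\mathcal V$ and all small $\ep$. The Neumann series completes the proof.
\end{proof}

\subsection{High-low decomposition}

For $0<T'\le T$, let $Z'=T'\ep^{-2}$, $S'=[0,Z']\times\R^2$ and $U=\one_{S'}\e^{iz}\Se v$. The next lemma follows the argument of \cite[Section 5]{LW}.

\begin{lem}\label{lem:res}
The residual $r_0=\e^{iz\kappa}f_\ep+G(|U|^2U)-U$ satisfies $\|r_0\|_{L^4(S')}\lesssim\ep^{\gamma/2}$, uniformly in $T'$.
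\end{lem}

\begin{proof}
Let $N=\ep^{-1/2}$, and let $v_N$ solve \eqref{NLS} with data $P_{\le N}\phi$. By Lemma \ref{lem:NLS},
\[
\|v-v_N\|_{L^4_T}\lesssim N^{-\gamma}=\ep^{\gamma/2},\qquad\ep^2\sup_t\|v_N\|_{H^4}\lesssim\ep^2N^{4-\gamma}=\ep^{\gamma/2}.
\]
By Lemma \ref{lem:str}, it suffices to prove the claim with $U$ replaced by $U_N=\one_{S'}\e^{iz}\Se v_N$. The equation, the conservation of mass and the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{reg}
\|\partial_tv_N\|+\|\partial_t^2v_N\|+\|\Delta v_N\|_{L^2\cap L^4}+\|\Delta(|v_N|^2v_N)\|_{L^{4/3}}\lesssim\|v_N\|_{H^4}.
\end{equation}
Bernstein's inequality and scaling then give
\[
\|P_{>1/4}U_N\|_{L^4}+\|P_{>1/4}(|U_N|^2U_N)\|_{L^{4/3}}\lesssim\ep^{\gamma/2}.
\]

It remains to treat $W=P_{\le1/4}U_N$. In $S'$ it solves
\[
(\partial_z^2+\kappa^2)W=-P_{\le1/4}\big(|U_N|^2U_N-D\big),\qquad D=\one_{S'}\ep^4\e^{iz}\Se\partial_t^2v_N .
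\]
Its leftward part is
\[
W^-=\tfrac12(W+i\kappa^{-1}\partial_zW)=\tfrac12\e^{iz}P_{\le1/4}\big[(1-\kappa^{-1})\Se v_N+i\ep^2\kappa^{-1}\Se\partial_tv_N\big].
\]
By \eqref{reg}, $\|D\|_{L^1_zL^2_x}+\sup_z\|W^-\|\lesssim\ep^{\gamma/2}$. Since $W(0)=f_\ep$, Duhamel's formula from the two faces of $S'$ reads
\[
W=\e^{iz\kappa}\big(f_\ep-W^-(0)\big)+\e^{i(Z'-z)\kappa}W^-(Z')+(G_++G_-)\big(|U_N|^2U_N-D\big).
\]
The claim follows from Lemma \ref{lem:str}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

The set $\{\one_{[0,T']}v:0\le T'\le T\}$ is compact in $L^4(\R^3)$, so Lemma \ref{lem:lin} applies uniformly in $T'$. Since $V$ is supported in $S'$, the operator $1-\one_{S'}\cK$ has a uniformly bounded inverse on $L^4(S')$. For $Z\ge Z'$, equation \eqref{LS} restricted to $S'$ becomes, with $r=u-U$,
\begin{equation}\label{req}
(1-\one_{S'}\cK)r=r_0+r_1+G\big(\one_{S'}\mathcal Q(r)\big).
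\end{equation}
Here $\mathcal Q(r)=2U|r|^2+\bar Ur^2+|r|^2r$, and
\[
r_1=\e^{iz\kappa}(f-f_\ep)+G(\one_{[Z',Z]}F).
\]
Note that $\|r\|_{L^4(S')}=\|v^\ep-v\|_{L^4_{T'}}$.

For part (1), take $T'=T$, so that $r_1=0$. By Lemmas \ref{lem:str} and \ref{lem:res}, after inverting the left side, \eqref{req} is a contraction on a ball of small fixed radius $\rho$ in $L^4(S')$. Its fixed point has norm $O(\ep^{\gamma/2})$.

For part (2), we have in $S'$
\[
G(\one_{[Z',Z]}F)=\e^{i(Z'-z)\kappa}u^-(Z')+u^\sharp_{[Z',Z]} .
\]
By \eqref{est3} and Lemmas \ref{lem:str} and \ref{lem:wide},
\[
\|r_1\|_{L^4(S')}\lesssim\|f-f_\ep\|+\delta^2 .
\]
The function $y(T')=\|r\|_{L^4(S')}$ is finite, because $u^\pm$ are band-limited and bounded in $L^2_x$, and $u^\sharp\in L^4(S)$. It is continuous and tends to $0$ as $T'\to0$. By \eqref{req},
\[
y\le C\big(\ep^{\gamma/2}+\delta^2+\|f-f_\ep\|\big)+C(y^2+y^3),\qquad0<T'\le T .
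\]
If $\ep_0$ and $\rho$ are small, a continuity argument in $T'$ gives the stated bound for $y(T)$. \qed

\end{document}
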